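\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\fc}{\mathfrak c}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tp}{\operatorname{top}}

\title{Blocks, intersection numbers and wall-crossing\\ for pruned double Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pruned double Hurwitz numbers count the covers of the projective line whose branching graph has no leaves. They, and the smaller bi-pruned numbers, are known to determine the double Hurwitz numbers. In this paper, we show that it suffices to count blocks, that is, branching graphs with no bridge and no separating loop, and we give a closed formula in each direction. We then prove an ELSV-type formula, which writes a pruned double Hurwitz number as the integral of a single monomial in $\psi$-classes. Finally, we prove a wall-crossing formula for pruned double Hurwitz numbers in every genus, solving a problem left open by Fitzgerald, Hahn and Kelly. It yields a factorisation of the chamber polynomials and determines exactly which walls occur.
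\end{abstract}

\section{Introduction}

Hurwitz numbers count branched covers of $\mathbb P^1$ with prescribed ramification. When only one branch point is allowed to be non-simple, the ELSV formula \cite{ELSV} expresses them as integrals over the moduli space of curves and shows that they are polynomial up to an explicit factor.

The double Hurwitz number $\mathcal H_g(\mu,\nu)$ allows arbitrary profiles $\mu=(\mu_1,\dots,\mu_k)$ over $0$ and $\nu=(\nu_1,\dots,\nu_n)$ over $\infty$, together with $m=2g-2+k+n$ simple branch points. It is piecewise polynomial in $\mu$ and $\nu$ \cite{GJV}, and its wall-crossing was found in \cite{SSV} for genus $0$ and in \cite{CJM,Joh} for all genera. Intersection-theoretic expressions for it are given in \cite{JPT,CM,BDKLM}.

A cover can be encoded by its branching graph, and Do and Norbury \cite{DN} proposed counting only the graphs without leaves. Hahn \cite{H17} extended this idea to the pruned double Hurwitz numbers $\mathcal{PH}_g(\mu,\nu)$. His main theorem is that they determine $\mathcal H_g(\mu,\nu)$, and he also showed that they are piecewise polynomial. Do and Karev \cite{DK} rewrote this correspondence and its inverse as a change of variables, on a spectral curve for which topological recursion was proved in \cite{BDKLM}. In \cite{H20}, Hahn showed that one may also discard the graphs with a face bounded by a single loop. The resulting bi-pruned numbers are, to our knowledge, the smallest such count in the literature. Fitzgerald, Hahn and Kelly \cite{FHK} gave a tropical description of $\mathcal{PH}_g(\mu,\nu)$ and recorded its wall-crossing as an open problem.

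We prove four results. The first strengthens the correspondences of \cite{H17,DK,H20}. Call a branching graph a \emph{block} if it has no bridge and no loop that separates the surface. Every block with an edge is bi-pruned, and the converse fails.

\begin{theorem}\label{A}
Every double Hurwitz number is an explicit sum over trees, with positive weights, of products of counts of blocks. The same sum with signs inverts the relation.
\end{theorem}

This is made precise in Theorem \ref{thm:blocks}. The second result gives pruning a geometric meaning.

\begin{theorem}\label{B}
Let $2g-2+n>0$. On the space of rubber maps, let $\psi_i$ be the $\psi$-class of the stabilised source at the $i$-th preimage of $0$, and let $\Psi$ be that of the target at $0$. Then
\[
\mathcal{PH}_g(\mu,\nu)=m!\,\mu_1\cdots\mu_k\int_{[\Mb^\sim_g(\mu,\nu)]^{\rm vir}}\psi_1\cdots\psi_k\,\Psi^{2g-3+n}.
\]
\end{theorem}

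A more general statement is Theorem \ref{thm:elsv}.

\begin{theorem}\label{C}
For $2g-2+n>0$, the jump of $\mathcal{PH}_g$ across a wall is an explicit quadratic expression in pruned polynomials. Its terms are indexed by loopless stable graphs of type $(g,n)$ with two vertices.
\end{theorem}

The formula is stated in Theorem \ref{thm:wc}, which also treats $(g,n)=(0,2)$.

\begin{theorem}\label{D}
For $2g-2+n>0$, every chamber polynomial of $\mathcal{PH}_g$ is divisible by $\mu_1\cdots\mu_k$. The quotient has homogeneous components of degrees $4g-3+n,\ 4g-5+n,\dots,2g-3+n$, with alternating signs. A wall $\sum_{I}\mu_i=\sum_{J}\nu_j$ causes no jump if and only if $g=0$ and $|J|\in\{1,n-1\}$.
\end{theorem}

See Theorem \ref{thm:poly} for the details. The degrees of the quotient do not depend on $k$, and in genus $0$ there are fewer walls than the chamber structure of \cite{H17} allows. Theorem \ref{B} is a formula on the space of rubber maps, and it does not settle the conjecture of \cite{GJV} on compactified Picard varieties. We also do not give a wall-crossing formula for the counts of blocks.

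Several of our tools are borrowed. Decomposing a map into non-separable pieces goes back to Tutte \cite{Tut}. The comparison of $\psi$-classes behind Theorem \ref{B} is taken from \cite{Ion,BSSZ,CM}, and our contribution is to show that its correction term counts leaves. Related descendant integrals are studied in \cite{CMS}. Our operator computations reorganise Johnson's algorithm \cite{Joh} by means of the group factorisation used for scattering diagrams \cite{GPS}.

Section \ref{sec:pre} collects the definitions and the results that we quote. Sections \ref{sec:blocks}, \ref{sec:elsv}, \ref{sec:wc} and \ref{sec:poly} prove the four theorems in turn.

\section{Preliminaries}\label{sec:pre}

\subsection{Hurwitz numbers}
Throughout, $\mu$ and $\nu$ are ordered partitions of $d$ of lengths $k$ and $n$, and $m=2g-2+k+n$. We write $[k]=\{1,\dots,k\}$, $\mu_I=(\mu_i)_{i\in I}$ and $|\mu_I|=\sum_{i\in I}\mu_i$. The set of \emph{labels} is $\Lambda=[k]\sqcup[n]$. Labels in $[k]$ are \emph{white}, labels in $[n]$ are \emph{black}, and $\lambda_a$ is the entry of $\mu$ or $\nu$ with label $a$.

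The number $\mathcal H_g(\mu,\nu)$ counts connected genus $g$ covers of $\mathbb P^1$, with weight $1/|\mathrm{Aut}|$. The covers have labelled preimages of $0$ and $\infty$ with multiplicities $\mu_i$ and $\nu_j$, are simply branched over $m$ other fixed points, and are unramified elsewhere. We mostly use
\[
h_g=\mathcal H_g/m!,\qquad p_g=\mathcal{PH}_g/m!.
\]

\subsection{Hurwitz galaxies}
Put the simple branch points on the unit circle $\mathbb T=\mathbb R/\mathbb Z$. A cover is then equivalent to the preimage of $\mathbb T$, its Hurwitz galaxy (see \cite[Section 2.3]{H17}). We describe galaxies as follows.

A \emph{circle of length $a$} is a connected degree $a$ covering of $\mathbb T$, and the image of a point in $\mathbb T$ is its \emph{position}. A \emph{galaxy} consists of labelled \emph{white circles} of lengths $\mu_1,\dots,\mu_k$ and $m$ pairs of distinct points on them. The two points of a pair have the same position, and different pairs have different positions. Each pair is identified to a \emph{crossing}, and the resulting graph must be connected. Walking in the positive direction and changing strand at each crossing traces the \emph{black circles}, which are labelled and have lengths $\nu_1,\dots,\nu_n$. The two colours play symmetric roles.

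The \emph{branching graph} has a vertex for each white circle, an edge for each crossing and a face for each black circle. A \emph{leaf} is a vertex of valency one, and $\mathcal{PH}_g$ counts the galaxies without leaves. The branching graph is a tree exactly when $(g,n)=(0,1)$.

The \emph{volume} of a class of galaxies is its automorphism-weighted count, integrated over the unordered positions of the crossings. It is the count for fixed positions divided by $m!$, so $h_g$ and $p_g$ are volumes. A galaxy without crossings is a \emph{bare circle}, and $h_0((a),(a))=1/a$. Volumes of independently chosen galaxies multiply. On two circles of lengths $a$ and $b$, the pairs of points with equal position have measure $ab$, so a new crossing between the two circles contributes a factor $ab$.

For $f\colon[k]\to\{0\}\cup[n]$, put
\[
\mu^f=\mu_{f^{-1}(0)},\qquad \nu^f_j=\nu_j-|\mu_{f^{-1}(j)}|,\qquad \omega^f=\prod_{j=1}^n(-\nu_j^f)^{|f^{-1}(j)|}.
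\]
The next lemma is the inverse correspondence of \cite{DK} in our notation.

\begin{lemma}\label{lem:ie}
If $(g,n)\ne(0,1)$, then $p_g(\mu,\nu)=\sum_f\omega^f h_g(\mu^f,\nu^f)$, where the sum is over all $f$ with $\nu_j^f>0$ for every $j$.
\end{lemma}

\begin{proof}
By inclusion--exclusion, $p_g$ is the volume of the galaxies with a marked set of leaves, each mark having weight $-1$. No two leaves are adjacent. Removing the marked ones gives a galaxy of type $(g,\mu^f,\nu^f)$, where $f(i)$ is the face containing the marked leaf $i$, and $f(i)=0$ for unmarked $i$. The leaves are put back independently, and a leaf $i$ in face $j$ contributes $\mu_i^{-1}\cdot\mu_i\nu_j^f$.
\end{proof}

\subsection{Rubber maps}
Let $m\geq1$, and let $\Mb^\sim_g(\mu,\nu)$ be the space of connected genus $g$ rubber stable maps to $\mathbb P^1$, with labelled preimages of $0$ and $\infty$. Its virtual dimension is $m-1$. In genus $0$, its virtual class pushes forward to the fundamental class of $\Mb_{0,k+n}$. For $i\in[k]$, let $\psi_i$ be the $\psi$-class pulled back from $\Mb_{g,k+n}$. Let $\Psi$ be the first Chern class of the cotangent line of the target at $0$. A \emph{trivial cylinder} is a sphere fully ramified over the two special points of its target. We quote three facts.

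\begin{enumerate}[(R1)]
\item We have $\int\Psi^{m-1}=h_g(\mu,\nu)$ \cite[Section 2.5 and Lemma 4.1]{CM}.
\item The class $\Psi-\mu_i\psi_i$ is the boundary divisor on which the target breaks into a lower level containing $0$ and an upper level containing $\infty$, with the point $i$ on a trivial cylinder of the lower level \cite[Lemmas 4.2 and 4.3]{CM}. By the degeneration formula \cite{Li}, its virtual class is a linear combination of glued products of virtual classes of two rubber spaces, with possibly disconnected domains. Suppose that in some term each level has one non-trivial connected component, and that these are joined by a single node of multiplicity $y$. Then the term is $y$ times the glued product of the virtual classes of the two components \cite[Section 2.2]{BSSZ}.
\item If the domain has at least two non-trivial connected components, the virtual class of the rubber space pushes forward to zero on the product of their moduli spaces of curves \cite[Section 2.2.2]{BSSZ}.
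\end{enumerate}

\subsection{Operators}
Put $\varsigma(z)=e^{z/2}-e^{-z/2}$ and $\cS(z)=\varsigma(z)/z$. We use the operators $\E_a(z)$ of \cite{OP} on the charge zero Fock space. The operator $\E_a(z)$ lowers the degree by $a$, and $\E_a(0)=\alpha_a$ for $a\neq0$. We have $\E_0(z)|0\rangle=\varsigma(z)^{-1}|0\rangle$ and
\[
[\E_a(z),\E_b(w)]=\varsigma(aw-bz)\,\E_{a+b}(z+w)\quad\text{for }(a+b,z+w)\neq(0,0).
\]
For a tuple $y=(y_1,\dots,y_r)$ of positive integers, write $\alpha_{\pm y}=\prod_a\alpha_{\pm y_a}$. The commutation relation gives
\begin{equation}\label{eq:one}
\langle\alpha_y\,\E_{-|y|}(z)\rangle=\langle\E_{|y|}(z)\,\alpha_{-y}\rangle=\frac{\prod_a\varsigma(y_az)}{\varsigma(z)}.
\end{equation}
The identity operator in degree $\delta\geq1$ is
\begin{equation}\label{eq:id}
\sum_{r\geq1}\frac1{r!}\sum_{y_1+\dots+y_r=\delta}\frac{\alpha_{-y}|0\rangle\langle0|\alpha_y}{y_1\cdots y_r}.
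\end{equation}
Okounkov's formula \cite{Ok}, in the form used in \cite{Joh}, reads
\begin{equation}\label{eq:ok}
\Big\langle\alpha_\nu\prod_{i}\E_{-\mu_i}(u\mu_i)\Big\rangle=\prod_{a\in\Lambda}\lambda_a\cdot\sum_g u^m h_g^\bullet(\mu,\nu),
\end{equation}
where $h_g^\bullet$ counts possibly disconnected covers.

\subsection{Chambers}
Let $\mathcal C_{k,n}$ be the cone of positive real $(\mu,\nu)$ with $|\mu|=|\nu|$. For $S=I\sqcup J\subset\Lambda$, put $\delta_S=|\mu_I|-|\nu_J|$. The \emph{walls} are the hyperplanes $\delta_S=0$ with $I$ and $J$ non-empty and proper. The \emph{chambers} are the components of their complement. Closures are taken in $\mathcal C_{k,n}$. For $m\geq1$, the function $h_g$ is given on each chamber $\fc$ by a polynomial $h_g^\fc$ on the hyperplane $|\mu|=|\nu|$ \cite{GJV,CJM,Joh}. For $m=0$ we put $h_0^\fc=1/d$.

For $r\geq0$, let $\fc[r]$ be the chamber of $\mathcal C_{k,n+r}$ containing the points $(\mu,(\nu,y))$ with $(\mu,\nu)$ near a point of $\fc$ and $y_1,\dots,y_r$ small and positive. In particular $\fc[0]=\fc$.

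Call $f$ \emph{admissible} for $\fc$ if all $\nu_j^f$ are positive on $\fc$. We have
\begin{equation}\label{eq:res}
\delta_{I\sqcup J}(\mu^f,\nu^f)=\delta_{(I\cup f^{-1}(J))\sqcup J}(\mu,\nu),
\end{equation}
so an admissible $f$ maps $\fc$ into one chamber $\fc^f$. The maps admissible for $\fc[r]$ send nothing to the $r$ small faces, and they are exactly the maps admissible for $\fc$. By Lemma \ref{lem:ie}, for $(g,n+r)\neq(0,1)$ the pruned number is given on $\fc[r]$ by the polynomial
\begin{equation}\label{eq:pc}
p_g^{\fc[r]}(\mu,(\nu,y))=\sum_{f\text{ admissible for }\fc}\omega^f\,h_g^{\fc^f[r]}(\mu^f,(\nu^f,y)).
\end{equation}

\section{Block Hurwitz numbers}\label{sec:blocks}

A crossing can be removed in two ways. The \emph{white smoothing} preserves the white circles, and the \emph{black smoothing} preserves the black ones. The crossing is a bridge of the branching graph when its white smoothing disconnects the galaxy. It is a separating loop when its black smoothing does. At most one of these happens, and in either case we speak of a \emph{cut crossing}. The disconnecting smoothing splits one circle of the other colour into two circles, one in each component.

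\begin{definition}
A \emph{block} is a galaxy without cut crossings. The \emph{block Hurwitz number} $\mathcal{BH}_g(\mu,\nu)$ is the weighted count of blocks of type $(g,\mu,\nu)$, and $b_g=\mathcal{BH}_g/m!$.
\end{definition}

Bare circles are blocks. The edge at a leaf and a loop bounding a face are cut crossings, so all other blocks are bi-pruned.

\begin{definition}
A \emph{gluing tree} of type $(g,\mu,\nu)$ is a tree $T$ whose vertices are the labels $a\in\Lambda$ and some unlabelled \emph{nodes}. Each edge $e$ joins a label to a node and has a positive integer weight $x_e$. Each node $v$ has a genus $g_v\geq0$. We require that:
\begin{enumerate}[(i)]
\item the weights at a label $a$ add up to $\lambda_a$;
\item at a node $v$, the tuples $\mu(v)$ and $\nu(v)$ of weights of edges to white and to black labels have the same sum;
\item $\sum_v g_v=g$.
\end{enumerate}
We write $|T|$ for the number of nodes and put
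\[
w(T)=\prod_{a\in\Lambda}\lambda_a^{\val(a)-2}\prod_e x_e.
\]
\end{definition}

The shape of the tree determines its weights. Indeed, $x_e=\pm\delta_S$, where $S$ is the set of labels on one side of $e$.

\begin{theorem}\label{thm:blocks}
For all $g$, $\mu$ and $\nu$, we have
\begin{align*}
h_g(\mu,\nu)&=\sum_T w(T)\prod_v b_{g_v}(\mu(v),\nu(v)),\\
b_g(\mu,\nu)&=\sum_T(-1)^{|T|-1}w(T)\prod_v h_{g_v}(\mu(v),\nu(v)),
\end{align*}
where $T$ runs over the gluing trees of type $(g,\mu,\nu)$.
\end{theorem}

\begin{example}
\begin{enumerate}
\item Let $g=0$, $k=n=2$ and $\nu_1<\mu_1,\mu_2<\nu_2$. The blocks are the cycles of length two, which have volume $\nu_1$. The only other trees contributing to the first formula are two paths whose nodes are bare circles. They give $\mu_1-\nu_1$ and $\mu_2-\nu_1$. The total is $\nu_2$, the known value of $h_0$.
\item Let $g=2$, $\mu=(2,2)$ and $\nu=(4)$. Here $\mathcal H_2=976$, and the pruned and bi-pruned numbers are both $966$. The values of $h_g((2),(2))$ for $g=0,1,2$ are $\frac12,\frac14,\frac1{48}$. The second formula gives
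\[
\mathcal{BH}_2((2,2),(4))=976-5!\cdot4\cdot\left(\tfrac1{96}+\tfrac1{16}+\tfrac1{96}\right)=936.
\]
\end{enumerate}
\end{example}

The two formulas are special cases of one identity, obtained by cutting a galaxy at some of its cut crossings.

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Let $h_g^{(s)}$ be the volume of all galaxies of a given type, with a weight $s$ for each cut crossing. Thus $h_g^{(0)}=b_g$ and $h_g^{(1)}=h_g$. We show that
\begin{equation}\label{eq:st}
h_g^{(s+t)}(\mu,\nu)=\sum_T t^{|T|-1}w(T)\prod_v h^{(s)}_{g_v}(\mu(v),\nu(v)).
\end{equation}
The theorem follows by taking $(s,t)=(0,1)$ and $(s,t)=(1,-1)$.

The left side is the volume of the galaxies with a marked set of cut crossings, where marked ones have weight $t$ and unmarked ones have weight $s$. Suppose that $N$ crossings are marked, and apply the disconnecting smoothing to each. We obtain $N+1$ galaxies, the \emph{pieces}, with $k+n+N$ circles in total. Each circle inherits the label of the circle from which it was cut.

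Form a graph $T$ with a node for each piece and an edge for each circle. The edge joins the piece of the circle to its label and is weighted by its length. This graph is connected and has one more vertex than it has edges, so it is a tree. Counting crossings and circles shows that the genera of the pieces add up to $g$. Hence $T$ is a gluing tree.

If two galaxies are joined at one crossing, a smoothing of any other crossing disconnects the union exactly when it disconnects its own galaxy. So the unmarked cut crossings are precisely the cut crossings of the pieces.

Conversely, fix $T$ and a galaxy for each node. The nodes are distinguished by their neighbours, and the circles of a piece by their labels, so no symmetry factor arises. The circles with label $a$, of lengths $x_1,\dots,x_r$, must be merged into one by $r-1$ crossings that preserve the circles of the other colour. This amounts to choosing a spanning tree $\tau$ on the $r$ circles and, for each edge of $\tau$, a pair of points with equal position. By Cayley's formula, these choices have measure
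\[
\sum_\tau\prod_{i=1}^r x_i^{\val_\tau(i)}=x_1\cdots x_r\,\lambda_a^{r-2}.
\]
The choices for different labels are independent. Since $T$ is a tree, all $|T|-1$ new crossings are cut crossings. The two constructions are mutually inverse, which proves \eqref{eq:st}.
\end{proof}

\section{An ELSV-type formula for pruned Hurwitz numbers}\label{sec:elsv}

For $K\subset[k]$, let $p_g^K(\mu,\nu)$ be the volume of the galaxies in which no vertex of $K$ is a leaf. Thus $p_g^\emptyset=h_g$ and $p_g^{[k]}=p_g$.

\begin{theorem}\label{thm:elsv}
If $2g-2+n>0$, then for every $K\subset[k]$,
\[
p_g^K(\mu,\nu)=\int_{[\Mb^\sim_g(\mu,\nu)]^{\rm vir}}\Psi^{m-1-|K|}\prod_{i\in K}\mu_i\psi_i.
\]
\end{theorem}

In other words, forbidding the vertex $i$ to be a leaf replaces one factor $\Psi$ by $\mu_i\psi_i$. Theorem \ref{B} is the case $K=[k]$.

\begin{example}
\begin{enumerate}
\item For $(g,n)=(0,3)$, the integral of $\psi_1\cdots\psi_k$ over $\Mb_{0,k+3}$ is $k!$. Hence
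\begin{equation}\label{eq:03}
p_0(\mu,(\nu_1,\nu_2,\nu_3))=k!\,\mu_1\cdots\mu_k.
\end{equation}
This gives $\mathcal{PH}_0((2,2,2),(3,2,1))=1152$, the value found by computer in \cite{H17}.
\item For $(g,n)=(1,1)$, we integrate $\psi_1\cdots\psi_k$ over the double ramification cycle. For $k=2$ the integral is $(\mu_1^2+\mu_2^2+d^2-2)/24$ by \cite{BSSZ}. So $p_1=\mu_1\mu_2(\mu_1^2+\mu_1\mu_2+\mu_2^2-1)/12$, in agreement with Lemma \ref{lem:ie}.
\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:elsv}]
The case $K=\emptyset$ is (R1). By induction on $|K|$, it suffices to show that both sides satisfy, for $i\notin K$, the recursion
\begin{equation}\label{eq:tail}
X^K(\mu,\nu)-X^{K\cup\{i\}}(\mu,\nu)=\sum_{j=1}^n\sum_{L\subset K}y\,|L|!\prod_{l\in L}\mu_l\cdot X^{K\setminus L}(\mu',\nu').
\end{equation}
Here $y=\nu_j-\mu_i-|\mu_L|$, and only terms with $y>0$ occur. The tuple $\mu'$ omits the entries indexed by $L\cup\{i\}$, and $\nu'$ is $\nu$ with $\nu_j$ replaced by $y$.

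\emph{The volumes.} The left side of \eqref{eq:tail} counts the galaxies in which $i$ is a leaf and no vertex of $K$ is a leaf. Follow the path from $i$ for as long as it passes through $2$-valent vertices of $K$, and let $L$ be the set of these vertices. The graph is not a tree, so the next vertex is not a leaf. It lies outside $K$ or has valency at least three. Remove the vertices in $L\cup\{i\}$ and their edges, all of which lie in one face $j$. What remains has type $(g,\mu',\nu')$ and has no leaf in $K\setminus L$.

Conversely, attaching such a path anywhere in face $j$ inverts this construction. There are $|L|!$ orders for the path. Its first crossing with the black circle $j$ contributes $y$. Each $l\in L$ contributes $\mu_l$, for the point at which the next circle is attached. This proves \eqref{eq:tail} for $p_g^K$.

\emph{The integrals.} The left side of \eqref{eq:tail} is the integral of
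\[
(\Psi-\mu_i\psi_i)\,\Psi^{m-2-|K|}\prod_{l\in K}\mu_l\psi_l,
\]
where $m-2-|K|\geq0$ because $|K|<k\leq m-1$. Expand the first factor by (R2). In each term, $\Psi$ comes from the lower level. The class $\psi_l$ comes from the non-trivial component on which the point $l$ lands when the trivial cylinders are contracted. So the upper level carries only classes pulled back from moduli spaces of curves. By (R3), we may assume that it has a single non-trivial component $C$.

The whole domain is connected. Hence every trivial cylinder of the lower level, including that of $i$, ends on $C$. Moreover, $C$ has $r\geq1$ nodes leading to non-trivial lower components. Let $C$ have genus $g'$ and $n'\geq1$ black labels. Let $L$ be the set of labels in $K$ that land on $C$, and let $e$ be the number of white labels outside $K\cup\{i\}$ that do. The class integrated over the upper level has degree $|L|$, so a non-zero term has
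\[
2g'-3+(1+|L|+e+r+n')=|L|,\qquad\text{that is,}\qquad 2g'+e+r+n'=2.
\]
This forces $g'=e=0$ and $r=n'=1$. If $j$ is the black label on $C$, then the single node has multiplicity $y$. The lower level has one non-trivial component, of type $(g,\mu',\nu')$, and contributes $X^{K\setminus L}(\mu',\nu')$. The upper level contributes
\[
\int_{\Mb_{0,|L|+3}}\prod_{l\in L}\mu_l\psi_l=|L|!\prod_{l\in L}\mu_l.
\]
Together with the factor $y$ from (R2), this gives \eqref{eq:tail}.
\end{proof}

\section{Wall-crossing for pruned double Hurwitz numbers}\label{sec:wc}

Fix a wall $\delta=0$, where $\delta=\delta_A$ and $A=I\sqcup J$. Let $\fc_+$ and $\fc_-$ be chambers sharing a facet on this wall, with $\delta>0$ on $\fc_+$. Choose a point $x^0$ of the facet that lies on no other wall. Its two halves $(\mu_I,\nu_J)$ and $(\mu_{I^c},\nu_{J^c})$ lie in chambers $\fc_1$ and $\fc_2$. For $F=h$ or $F=p$, and $r\geq1$, put
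\[
W^F_{g_1,g_2,r}=\frac1{r!}\sum_{\substack{y_1+\dots+y_r=\delta\\ y_a\geq1}}y_1\cdots y_r\,
F_{g_1}^{\fc_1[r]}\big(\mu_I,(\nu_J,y)\big)\,F_{g_2}^{\fc_2[r]}\big(\mu_{I^c},(\nu_{J^c},-y)\big).
\]
For positive exponents $e_a$, the sum of $\prod_a y_a^{e_a}$ over these $y$ is a polynomial in $\delta\geq1$ of degree $\sum_a e_a+r-1$. We therefore regard $W^F_{g_1,g_2,r}$ as a polynomial in $\mu$ and $\nu$. We call $(g_1,g_2,r)$ \emph{stable} if
\[
2g_1-2+|J|+r>0\qquad\text{and}\qquad 2g_2-2+|J^c|+r>0.
\]

\begin{theorem}\label{thm:wc}
If $2g-2+n>0$, then
\[
p_g^{\fc_+}-p_g^{\fc_-}=\sum_{\substack{g_1+g_2+r-1=g\\ \text{stable}}}W^p_{g_1,g_2,r}.
\]
If $(g,n)=(0,2)$, the difference is $(-1)^{|I^c|}\delta^{k-1}$.
\end{theorem}

\begin{example}\label{ex:wc}
\begin{enumerate}
\item For $(g,n)=(0,3)$ there is no stable term, in accordance with \eqref{eq:03}.
\item For $(g,n)=(1,2)$ the only stable term is $(0,0,2)$. By \eqref{eq:03}, the jump is
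\[
|I|!\,|I^c|!\,\mu_1\cdots\mu_k\,\frac{\delta^3-\delta}{12}.
\]
\item For $(g,n)=(0,4)$ the jump is $|I|!\,|I^c|!\,\mu_1\cdots\mu_k\,\delta$ if $|J|=2$, and it is zero otherwise. Starting from \eqref{eq:neg} below, we obtain
\[
p_0=\mu_1\cdots\mu_k\Bigg(\frac12\sum_{j=2}^4\sum_{I\subset[k]}|I|!\,|I^c|!\,\Big||\mu_I|-\nu_1-\nu_j\Big|-\frac{(k+1)!}4\,d\Bigg).
\]
This gives $\mathcal{PH}_0((2,2),(1,1,1,1))=576$, as computed in \cite{H17}.
\end{enumerate}
\end{example}

We first rewrite Johnson's results \cite{Joh} so that the two sides of a wall are glued along faces only. This is the form that survives pruning.

\begin{proposition}\label{prop:h}
Let $\fc$ be a chamber of $\mathcal C_{k,n}$.
\begin{enumerate}[(i)]
\item We have $h_g=h_g^\fc$ at every integer point of the closure of $\fc$.
\item There is a series $C^\fc=\sum_{\gamma\geq0}u^{2\gamma+k+n-1}C_\gamma$ such that, for all $r\geq0$,
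\[
\sum_g u^{m+r}\,h_g^{\fc[r]}(\mu,(\nu,y))=\frac{C^\fc(\mu,\nu)}{\varsigma(u|\mu|)}\prod_{a=1}^r\frac{\varsigma(u|\mu|y_a)}{y_a}.
\]
Each $C_\gamma$ is a homogeneous Laurent polynomial of degree $4\gamma+k+n-2$ in the independent variables $\mu_i,\nu_j$. If $n=1$, then $C^\fc=\nu_1^{-1}\prod_i\varsigma(u\mu_i\nu_1)/\mu_i$.
\item We have $h_g^{\fc_+}-h_g^{\fc_-}=\sum_{g_1+g_2+r-1=g}W^h_{g_1,g_2,r}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathfrak g$ be the nilpotent Lie algebra over $\mathbb Q[\mu,\nu][[u]]$ with a basis $e_S$ indexed by the non-empty subsets of $\Lambda$. For $S=I_1\sqcup J_1$ and $S'=I_2\sqcup J_2$, the bracket is
\[
[e_S,e_{S'}]=\varsigma\big(u(|\nu_{J_1}||\mu_{I_2}|-|\mu_{I_1}||\nu_{J_2}|)\big)\,e_{S\cup S'}
\]
if $S\cap S'=\emptyset$, and zero otherwise. Take commuting variables $\epsilon_a$ with $\epsilon_a^2=0$, and put $\epsilon_S=\prod_{a\in S}\epsilon_a$. For positive integers $\mu_i,\nu_j$, not necessarily of equal sum, we have a representation
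\[
e_S\longmapsto\epsilon_S\E_S,\qquad \E_S=\E_{-\delta_S}(u|\mu_{I_1}|).
\]
The operator $\E_S$ raises the degree by $\delta_S$. Put
\[
X=\exp\Big(\sum_{j\in[n]}e_{\{j\}}\Big)\exp\Big(\sum_{i\in[k]}e_{\{i\}}\Big).
\]
By \eqref{eq:ok} and the exponential formula, the coefficient of $\epsilon_\Lambda$ in $\log\langle X\rangle$ is $\prod_a\lambda_a\cdot\sum_g u^mh_g$. Off the walls every cover is connected, and the logarithm may be omitted.

Fix a reference point $x\in\mathcal C_{k,n}$. The $e_S$ with $\delta_S(x)$ positive, zero and negative span subalgebras $\mathfrak g_+,\mathfrak g_0,\mathfrak g_-$. By the Baker--Campbell--Hausdorff formula and induction on $|S|$, there is a unique factorisation
\[
X=X_+X_0X_-,\qquad \log X_\bullet\in\mathfrak g_\bullet.
\]
Let $c_S$ be the coefficient of $e_S$ in the logarithm of the relevant factor. It is a rational linear combination of products of $|S|-1$ factors $\varsigma(uq)$, with $q$ a quadratic form. It depends on $x$ only through the signs of the $\delta_{S'}(x)$. Dividing by the ideal spanned by the $e_{S'}$ with $S'\not\subset S$ shows that $c_S$ does not change when the labels outside $S$ are discarded.

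\emph{Parts (i) and (ii).} Take $x\in\fc$. Then $X_0=\exp(c_\Lambda e_\Lambda)$, and we put $C^\fc=c_\Lambda/\prod_a\lambda_a$. This series has the stated degrees.

At an integer point of the closure of $\fc$, the operators from $\mathfrak g_-$ and $\mathfrak g_0$ do not raise the degree, so they act on $|0\rangle$ by scalars. Likewise those from $\mathfrak g_+$ act on $\langle0|$ by scalars. Hence $\log\langle X\rangle=\sum_Sc_S\epsilon_S\langle\E_S\rangle$, and so $\sum_gu^mh_g=C^\fc/\varsigma(ud)$. This proves (i) and the case $r=0$ of (ii).

For $r\geq1$, take integer points $(\mu,(\nu,y))$ of $\fc[r]$ in a small cone around the ray through $(x,0)$. The operators from $\mathfrak g_-$ kill $|0\rangle$. Those from $\mathfrak g_+$ raise the degree by more than $|y|$, so they kill $\langle0|\alpha_y$. The coefficient of $\epsilon_\Lambda$ in $\langle\alpha_yX\rangle$ is therefore $c_\Lambda\langle\alpha_y\E_{-|y|}(u|\mu|)\rangle$. Now \eqref{eq:one} and \eqref{eq:ok} give the formula in (ii) at these points, which are Zariski dense in the hyperplane $|\mu|=|\nu|+|y|$.

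If there is only one black label $j$, moving the first exponential past the second gives
\[
X=\exp\Big(\sum_ie_{\{i\}}\Big)\exp\Big(\sum_{K\subset[k]}\prod_{i\in K}\varsigma(u\mu_i\nu_j)\,e_{K\sqcup\{j\}}\Big).
\]
The summands of the last exponent commute, and all but the one with $K=[k]$ lie in $\mathfrak g_-$. So $c_\Lambda=\prod_i\varsigma(u\mu_i\nu_j)$.

\emph{Part (iii).} Take $x=x^0$. Then $\mathfrak g_0$ is spanned by $e_A$, $e_{A^c}$ and $e_\Lambda$, so for some $c'$ we have
\[
X_0=\exp(c'e_\Lambda)\exp(c_{A^c}e_{A^c})\exp(c_Ae_A).
\]
Discarding labels shows that $c_A=C^{\fc_1}\prod_{a\in A}\lambda_a$ and $c_{A^c}=C^{\fc_2}\prod_{a\in A^c}\lambda_a$. At integer points of $\fc_\pm$ near the ray through $x^0$ we have $\langle X\rangle=\langle X_0\rangle$. Hence
\[
\sum_gu^mh_g=\frac{c'}{\varsigma(ud)\prod_a\lambda_a}+C^{\fc_1}C^{\fc_2}\big\langle\E_\delta(u|\mu_{I^c}|)\,\E_{-\delta}(u|\mu_I|)\big\rangle.
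\]
The last term vanishes on $\fc_-$, so on $\fc_+$ it is the jump. Insert \eqref{eq:id} between the two operators and apply \eqref{eq:one}. The jump becomes
\[
\sum_{r\ge1}\frac1{r!}\sum_{|y|=\delta}y_1\cdots y_r
\Bigg(\frac{C^{\fc_1}}{\varsigma(u|\mu_I|)}\prod_a\frac{\varsigma(u|\mu_I|y_a)}{y_a}\Bigg)
\Bigg(\frac{C^{\fc_2}}{\varsigma(u|\mu_{I^c}|)}\prod_a\frac{\varsigma(u|\mu_{I^c}|y_a)}{y_a}\Bigg).
\]
The second bracket is even in each $y_a$. By (ii), the coefficient of $u^m$ is the sum in (iii).
\end{proof}

Let $\mathfrak t$ be the \emph{totally negative} chamber of \cite{SSV}, in which $\nu_2,\dots,\nu_n$ are small. It is $\fc[n-1]$ for the only chamber $\fc$ of $\mathcal C_{k,1}$. Put $\eta=\nu_2+\dots+\nu_n$ and $d_K=|\mu_K|$. For $(g,n)\neq(0,1)$, part (ii) and \eqref{eq:pc} give
\begin{equation}\label{eq:neg}
p_g^{\mathfrak t}=\sum_{\emptyset\neq K\subset[k]}(-1)^{k-|K|}(d_K-\eta)^{k-1}d_K^{\,n-2}\,[u^{2g}]\,
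\frac{\prod_{i\in K}\cS\big(u\mu_i(d_K-\eta)\big)\prod_{j\geq2}\cS(u\nu_jd_K)}{\cS(ud_K)}.
\end{equation}
A $k$-fold finite difference kills polynomials of degree $k-1$. So for $(g,n)=(0,2)$ the sum is minus its missing term $K=\emptyset$, that is,
\begin{equation}\label{eq:02}
p_0^{\mathfrak t}(\mu,(\nu_1,\nu_2))=\nu_2^{\,k-1}.
\end{equation}

We can now prove the wall-crossing formula. Pruning creates two new kinds of terms, and they cancel the unstable terms of Proposition \ref{prop:h}(iii).

\begin{proof}[Proof of Theorem \ref{thm:wc}]
We compare \eqref{eq:pc} for $\fc_+$ and $\fc_-$, with $r=0$, term by term.

First suppose that all $\nu_j^f$ are positive at $x^0$. Then $f$ is admissible for both chambers. By \eqref{eq:res}, the image of $x^0$ under $f$ lies on a wall if and only if
\[
f(I)\subset\{0\}\cup J\qquad\text{and}\qquad f(I^c)\subset\{0\}\cup J^c.
\]
If it does not, then $f$ contributes the same polynomial on both sides. If it does, that wall is unique and has the same equation $\delta=0$. These maps $f$ are exactly the pairs $(f_1,f_2)$ of maps admissible for $\fc_1$ and $\fc_2$, and $\omega^f=\omega^{f_1}\omega^{f_2}$. Apply Proposition \ref{prop:h}(iii) to each of them, and sum over $f_1$ and $f_2$ using \eqref{eq:pc}. The total is
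\begin{equation}\label{eq:all}
\sum_{g_1+g_2+r-1=g}W^p_{g_1,g_2,r},
\end{equation}
with the unstable terms included.

Any other $f$ admissible on either side has $\nu_j^f(x^0)=0$ for some $j$. Then $f^{-1}(j)\sqcup\{j\}$ is $A$ or $A^c$.

If it is $A^c$, then $J^c=\{j\}$ and $\nu_j^f=\delta$. So $f$ occurs only for $\fc_+$, and its restriction to $I$ is any map admissible for $\fc_1$. By \eqref{eq:pc} and \eqref{eq:02}, these maps contribute
\[
(-\delta)^{|I^c|}\,p_g^{\fc_1[1]}(\mu_I,(\nu_J,\delta))=-W^p_{g,0,1}.
\]
If it is $A$, then $J=\{j\}$ and $\nu_j^f=-\delta$. So $f$ occurs only for $\fc_-$, and these maps contribute
\[
-\delta^{|I|}\,p_g^{\fc_2[1]}(\mu_{I^c},(\nu_{J^c},-\delta))=-W^p_{0,g,1}.
\]

The unstable terms of \eqref{eq:all} are $(g,0,1)$ when $|J^c|=1$ and $(0,g,1)$ when $|J|=1$. If $(g,n)\neq(0,2)$, each is cancelled exactly once. If $(g,n)=(0,2)$, the only term is subtracted twice, which leaves $-W^p_{0,0,1}=(-1)^{|I^c|}\delta^{k-1}$.
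\end{proof}

\section{Polynomiality and the exact chamber structure}\label{sec:poly}

\begin{theorem}\label{thm:poly}
Let $2g-2+n>0$.
\begin{enumerate}[(i)]
\item At the integer points of the closure of a chamber $\fc$, we have
\[
\mathcal{PH}_g(\mu,\nu)=m!\,\mu_1\cdots\mu_k\sum_{\ell=0}^g(-1)^\ell R_\ell(\mu,\nu),
\]
where $R_\ell$ is a homogeneous polynomial of degree $4g-3+n-2\ell$ that is positive on $\fc$.
\item Two chambers adjacent along the wall $|\mu_I|=|\nu_J|$ have the same polynomial if and only if $g=0$ and $|J|\in\{1,n-1\}$.
\end{enumerate}
In particular, $\mathcal{PH}_g$ is a single polynomial if and only if $k=1$, $n=1$ or $(g,n)=(0,3)$.
\end{theorem}

\begin{example}
The points $((2,2),(2,2))$ and $((2,2),(2,1,1))$ lie in the closure of the totally negative chamber. For $g=1$, formula \eqref{eq:neg} gives $\mathcal{PH}_1=160$ and $\mathcal{PH}_1=1920$. Both values agree with \cite{H17}.
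\end{example}

For a chamber polynomial of genus $g$ on $\mathcal C_{k,n}$, let $\tp$ denote its homogeneous component of degree $4g-3+k+n$. By Proposition \ref{prop:h}(ii) and \eqref{eq:pc}, there is no component of higher degree. We need positivity of this component when some faces have length zero.

\begin{lemma}\label{lem:pos}
Let $(\mu,\nu)$ lie in a chamber $\fc$ of $\mathcal C_{k,n}$, and let $r\geq0$. Suppose that $(g,n)\neq(0,1)$ or $r\geq2$. Then $\tp p_g^{\fc[r]}(\mu,(\nu,0,\dots,0))>0$.
\end{lemma}

\begin{proof}
If $(g,n)=(0,1)$, then \eqref{eq:neg} gives the value $\sum_K(-1)^{k-|K|}d_K^{\,k+r-2}$. This is the sum of the terms of $(\mu_1+\dots+\mu_k)^{k+r-2}$ that involve every $\mu_i$, so it is positive for $r\geq2$.

The other cases follow from the claim below, applied with $n+r$ faces, by scaling rational points of $\fc[r]$ and using continuity.

\emph{Claim.} Let $(g,n)\neq(0,1)$. Let $Q$ be a compact set of points with $|\mu|=|\nu|$, all $\mu_i>0$, all $\nu_j\geq0$, $\nu_1>0$, and also $\nu_2>0$ if $g=0$. Then there is $\varepsilon>0$ such that $p_g\geq\varepsilon t^{4g-3+k+n}$ at all positive integer points of $tQ$, for all large $t$.

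We use induction on $2g+n$. For $(g,n)=(0,2)$, a pruned graph is a cycle. The first black circle visits the white circles in some cyclic order and runs along an arc of length $s_i$ of the $i$-th one. The order, the lengths and the position of one crossing determine the galaxy. Therefore
\[
p_0(\mu,\nu)=(k-1)!\,\mathrm{vol}\Big\{s\in\prod_i[0,\mu_i]:\ \sum_is_i=\nu_1\Big\},
\]
where the measure is $ds_1\cdots ds_{k-1}$. This function is continuous, positive and homogeneous of degree $k-1$ on $\mathcal C_{k,2}$.

Adding an edge to a pruned graph keeps it pruned. A new edge can split a face in two, starting from any of its points, or it can join two faces. A given galaxy arises at most $m$ times in the first way and at most $2m$ times in the second. This gives two inequalities, which are parts of the cut-and-join recursion of \cite{H17}:
\begin{align*}
m\,p_0(\mu,\nu)&\geq(\nu_1+\nu_n)\,p_0\big(\mu,(\nu_1+\nu_n,\nu_2,\dots,\nu_{n-1})\big)&&(n\geq3),\\
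2m\,p_g(\mu,\nu)&\geq\sum_{a+b=\nu_1}ab\,p_{g-1}\big(\mu,(a,b,\nu_2,\dots,\nu_n)\big)&&(g\geq1).
\end{align*}
In the second, keep only the terms with $a,b\geq\nu_1/3$. The induction hypothesis applies to both right sides. They gain factors of order $t$ and $t^3$ respectively, as the claim requires.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
\emph{Closures.} Let $x$ be an integer point of the closure of $\fc$. Every $f$ that occurs in Lemma \ref{lem:ie} at $x$ is admissible for $\fc$. Any other admissible $f$ has some $\nu_j^f(x)=0$, and then $\omega^f(x)=0$. So $p_g(x)=p_g^\fc(x)$ by Proposition \ref{prop:h}(i).

\emph{Degrees and signs.} Write $1/\cS(z)=\sum_\ell\beta_\ell z^{2\ell}$, so that $(-1)^\ell\beta_\ell>0$. Proposition \ref{prop:h}(ii) gives
\[
h_g^\fc=\sum_{\ell=0}^g\beta_\ell\,d^{2\ell-1}C_{g-\ell},\qquad
d^{2\ell-1}C_{g-\ell}=\tp h_{g-\ell}^{\fc[2\ell]}(\mu,(\nu,0,\dots,0)).
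\]
Substituting in \eqref{eq:pc}, we obtain
\[
p_g^\fc=\sum_{\ell=0}^g\beta_\ell\,\tp p_{g-\ell}^{\fc[2\ell]}(\mu,(\nu,0,\dots,0)).
\]
The $\ell$-th summand is homogeneous of degree $4g-3+k+n-2\ell$. By Lemma \ref{lem:pos}, it has sign $(-1)^\ell$ on $\fc$.

\emph{Divisibility.} In \eqref{eq:neg}, set $\mu_i=0$. The terms $K$ and $K\cup\{i\}$ cancel for every non-empty $K$ not containing $i$. The term $K=\{i\}$ is divisible by $\mu_i^{2g-2+n}$, so it vanishes as well. Hence $\mu_1\cdots\mu_k$ divides $p_g^{\mathfrak t}$.

We now use induction on $2g-2+n$. In a stable term of Theorem \ref{thm:wc}, the positive numbers $2g_1-2+|J|+r$ and $2g_2-2+|J^c|+r$ add up to $2g-2+n$. By induction, the two factors are divisible by $\prod_{i\in I}\mu_i$ and $\prod_{i\in I^c}\mu_i$. So every jump is divisible by $\mu_1\cdots\mu_k$. Every chamber can be reached from $\mathfrak t$ by crossing facets, and (i) follows.

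\emph{Walls.} If $g=0$ and $|J|\in\{1,n-1\}$, there is no stable term and the jump is zero. If $(g,n)=(1,2)$, the jump is non-zero by Example \ref{ex:wc}. In all other cases there are $g_1+g_2=g$ with $(g_1,|J|)\neq(0,1)$ and $(g_2,|J^c|)\neq(0,1)$. These are the stable terms with $r=1$.

Consider the component of degree $4g-3+k+n$ of the jump. The contribution of a term with $r\geq2$ is divisible by $\delta^{2r-1}$, and hence by $\delta^3$. Divide the component by $\delta$ and evaluate at $x^0$. The result is
\[
\sum_{(g_1,g_2,1)\text{ stable}}\tp p_{g_1}^{\fc_1[1]}(\mu_I,(\nu_J,0))\cdot\tp p_{g_2}^{\fc_2[1]}(\mu_{I^c},(\nu_{J^c},0)).
\]
This is positive by Lemma \ref{lem:pos}, which proves (ii).
\end{proof}

We close by noting that the counts of blocks retain piecewise polynomiality.

\begin{corollary}
For $m\geq1$, the number $\mathcal{BH}_g(\mu,\nu)$ is given on each chamber by a polynomial. The degrees of its homogeneous components are among $4g-3+k+n-2\ell$ with $0\leq\ell\leq g$.
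\end{corollary}

\begin{proof}
Use the second formula of Theorem \ref{thm:blocks}. Every signed sum of weights at a node is some $\pm\delta_S$. So on a chamber the set of gluing trees is constant, and each $(\mu(v),\nu(v))$ stays in one chamber.

A label $a$ contributes $\lambda_a^{\val(a)-2}\prod_{e\ni a}x_e$. This is $1$ if $\val(a)=1$, and it is a polynomial of degree $2(\val(a)-1)$ in general. A bare circle contributes $1/x_e$, which is cancelled by a neighbouring label of valency at least two. Such a label exists because $m\geq1$. The degrees follow from Proposition \ref{prop:h}(ii) and the identities $\sum_a(\val(a)-1)=|T|-1$ and $\sum_v\val(v)=k+n+|T|-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDKLM} G. Borot, N. Do, M. Karev, D. Lewa\'nski and E. Moskovsky, \emph{Double Hurwitz numbers: polynomiality, topological recursion and intersection theory}, arXiv:2002.00900.

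\bibitem{BSSZ} A. Buryak, S. Shadrin, L. Spitz and D. Zvonkine, \emph{Integrals of $\psi$-classes over double ramification cycles}, Amer. J. Math. 137 (2015), arXiv:1211.5273.

\bibitem{CJM} R. Cavalieri, P. Johnson and H. Markwig, \emph{Wall crossings for double Hurwitz numbers}, Adv. Math. 228 (2011).

\bibitem{CM} R. Cavalieri and S. Marcus, \emph{A geometric perspective on the piecewise polynomiality of double Hurwitz numbers}, Canad. Math. Bull. 57 (2014), arXiv:1310.4040.

\bibitem{CMS} R. Cavalieri, H. Markwig and J. Schmitt, \emph{$k$-leaky double Hurwitz descendants}, arXiv:2404.10168.

\bibitem{DK} N. Do and M. Karev, \emph{Towards the topological recursion for double Hurwitz numbers}, arXiv:1811.05107.

\bibitem{DN} N. Do and P. Norbury, \emph{Pruned Hurwitz numbers}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{ELSV} T. Ekedahl, S. Lando, M. Shapiro and A. Vainshtein, \emph{Hurwitz numbers and intersections on moduli spaces of curves}, Invent. Math. 146 (2001).

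\bibitem{FHK} S. G. Fitzgerald, M. A. Hahn and S. Kelly, \emph{Combinatorics of pruned Hurwitz numbers}, arXiv:2310.05225.

\bibitem{GJV} I. P. Goulden, D. M. Jackson and R. Vakil, \emph{Towards the geometry of double Hurwitz numbers}, Adv. Math. 198 (2005).

\bibitem{GPS} M. Gross, R. Pandharipande and B. Siebert, \emph{The tropical vertex}, Duke Math. J. 153 (2010).

\bibitem{H17} M. A. Hahn, \emph{Pruned double Hurwitz numbers}, Electron. J. Combin. 24(3) (2017), P3.66, arXiv:1512.01598.

\bibitem{H20} M. A. Hahn, \emph{Bi-pruned Hurwitz numbers}, arXiv:1810.03565.

\bibitem{Ion} E.-N. Ionel, \emph{Topological recursive relations in $H^{2g}(\mathcal M_{g,n})$}, Invent. Math. 148 (2002).

\bibitem{Joh} P. Johnson, \emph{Double Hurwitz numbers via the infinite wedge}, Trans. Amer. Math. Soc. 367 (2015), arXiv:1008.3266.

\bibitem{JPT} P. Johnson, R. Pandharipande and H.-H. Tseng, \emph{Abelian Hurwitz--Hodge integrals}, Michigan Math. J. 60 (2011).

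\bibitem{Li} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).

\bibitem{Ok} A. Okounkov, \emph{Toda equations for Hurwitz numbers}, Math. Res. Lett. 7 (2000).

\bibitem{OP} A. Okounkov and R. Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. 163 (2006).

\bibitem{SSV} S. Shadrin, M. Shapiro and A. Vainshtein, \emph{Chamber behavior of double Hurwitz numbers in genus 0}, Adv. Math. 217 (2008).

\bibitem{Tut} W. T. Tutte, \emph{A census of planar maps}, Canad. J. Math. 15 (1963).

\end{thebibliography}
\end{document}
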